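\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{{\mathbb S}^{3}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Si}{{\mathcal L}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\lk}{{\rm lk}}

\begin{document}

\title{Symmetry groups of spatial graphs and Wu invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikkuni and Taniyama determined the Simon invariants of the spatial embeddings of $K_5$ and $K_{3,3}$ which admit one given symmetry. We determine all pairs consisting of the full symmetry group and the Simon invariant of such an embedding. Congruences modulo $10$ and $18$ appear which no single symmetry detects. We also show that for every connected graph and every group of symmetries, the Wu invariants of the symmetric embeddings form a finite union of cosets, and we describe the cosets when the graph is $3$-connected. For disconnected graphs the statement is false.
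\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and all maps are piecewise linear. Let $f$ be an embedding of a graph $G$ into the $3$-sphere $\Sp$. A pair $(\sigma,\varepsilon)\in\Aut(G)\times\{\pm1\}$ is called a {\it symmetry} of $f$ if $f\circ\sigma=\varphi\circ f$ for some self-homeomorphism $\varphi$ of $\Sp$ of degree $\varepsilon$. The symmetries form a group $\Sym(f)$. For a subgroup $H$ of $\Aut(G)\times\{\pm1\}$, we call $f$ {\it $H$-symmetric} if $H\subset\Sym(f)$. We call it {\it rigidly $H$-symmetric} if moreover the homeomorphisms can be chosen to form a representation $\rho:H\to O(4)$.

Let $G$ be $K_5$ or $K_{3,3}$, where the parts of $K_{3,3}$ are $\{1,2,3\}$ and $\{4,5,6\}$. Then $f$ has a {\it Simon invariant} $\Si(f)$, which is an odd integer \cite{T94}. For these graphs the sign $\varepsilon$ of a symmetry is determined by $\sigma$ (see Section 2). So we regard $H$ and $\Sym(f)$ as subgroups of $\Aut(G)$, and $\Sym(f)$ is the topological symmetry group of Simon \cite{S}. Nikkuni and Taniyama settled the case of cyclic $H$ as follows.

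\begin{Theorem}\label{NT}
{\rm (\cite[Theorems 1.9 and 1.10]{NT})} Let $G$ be $K_5$ or $K_{3,3}$ and $\sigma\in\Aut(G)$. The Simon invariants of the $\langle\sigma\rangle$-symmetric embeddings of $G$ are $\pm1$ if a power of $\sigma$ is a transposition, the integers congruent to $\pm1$ modulo $6$ if $\sigma$ is a $3$-cycle, and all odd integers otherwise.
\end{Theorem}

On the other hand, the abstract groups which occur as topological symmetry groups were classified by Chambers--Flapan \cite{CF} for $K_5$, and by Flapan--Lawrence \cite{FL} and Elzie--Fridhi--Mellor--Silva--Wilson \cite{E} for $K_{3,3}$. These classifications do not involve the value of the Simon invariant. The following question contains both problems.

\begin{Question}\label{Q}
For which subgroups $H$ of $\Aut(G)$ and which odd integers $n$ is there an embedding $f$ with $\Sym(f)=H$ and $\Si(f)=n$?
\end{Question}

Let ${\mathfrak A}_k$ be the alternating group of degree $k$. In $\Aut(K_{3,3})$ put
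\[
\zeta=(1\,2)(4\,5),\quad \eta=(1\,4)(2\,5)(3\,6),\quad N=\langle(1\,2\,3),(4\,5\,6)\rangle,\quad N'=\langle N,\zeta\rangle .
\]
The subgroups $N$ and $N'$ are normal, of orders $9$ and $18$. We define $m(H)$ by the first of the following lines that applies:
\[
m(H)=\begin{cases}
0&\text{if $H$ contains a transposition,}\\
0&\text{if $G=K_5$ and $H={\mathfrak A}_5$, or $G=K_{3,3}$ and $H\supset N'$,}\\
18&\text{if $G=K_{3,3}$ and $H\supset N$,}\\
10&\text{if $G=K_5$ and $|H|=20$,}\\
6&\text{if $H$ contains a $3$-cycle,}\\
2&\text{otherwise.}
\end{cases}
\]
Congruence modulo $0$ means equality. Our first main theorem answers Question \ref{Q} completely.

\begin{Theorem}\label{main}
Let $G$ be $K_5$ or $K_{3,3}$, $H$ a subgroup of $\Aut(G)$ and $n$ an odd integer. Then the following are equivalent.

\noindent{\rm (1)} $n\equiv\pm1\pmod{m(H)}$.

\noindent{\rm (2)} There is an $H$-symmetric embedding $f$ with $\Si(f)=n$.

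\noindent{\rm (3)} There is a rigidly $H$-symmetric embedding $f$ with $\Si(f)=n$.

\noindent{\rm (4)} There is an embedding $f$ with $\Sym(f)=H$ and $\Si(f)=n$.
\end{Theorem}

The answer cannot be obtained by applying Theorem \ref{NT} to the elements of $H$. For example, each element of a subgroup of order $20$ of $\Aut(K_5)$ allows every odd $n$, but the subgroup forces $n\equiv\pm1\pmod{10}$. Each element of ${\mathfrak A}_5$ allows every $n$ prime to $6$, but ${\mathfrak A}_5$ forces $n=\pm1$.

Next we turn to arbitrary graphs. The {\it Wu invariant} $w(f)$ lies in a finitely generated abelian group $L(G)$. It generalizes the linking number and the Simon invariant, and it classifies embeddings up to spatial graph-homology \cite{T95}. Put
\[
W(G,H)=\{w(f)\mid f\text{ is an $H$-symmetric embedding of }G\}.
\]
The sets in Theorems \ref{NT} and \ref{main} are finite unions of cosets of subgroups of $\Z$. Our second main theorem shows that the answer has this form for every connected graph. We allow the empty union.

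\begin{Theorem}\label{general}
Let $G$ be a connected graph and $H$ a subgroup of $\Aut(G)\times\{\pm1\}$.

\noindent{\rm (1)} $W(G,H)$ is a finite union of cosets of subgroups of $L(G)$.

\noindent{\rm (2)} If $G$ is simple and $3$-connected, then every element of $W(G,H)$ is the Wu invariant of a rigidly $H$-symmetric embedding, and
\[
W(G,H)=\bigcup_g\,\bigl(w(g)+\Lambda(g)\bigr).
\]
Here $g$ runs over finitely many rigidly $H$-symmetric embeddings, one for each class of frames. Frames and generators of the subgroup $\Lambda(g)$ are given in Section 3.
\end{Theorem}

Connectedness cannot be dropped.

\begin{Theorem}\label{links}
Let $G$ be a disjoint union of twelve circles. There is a group $H\cong{\mathfrak A}_6$ for which $W(G,H)$ is not a finite union of cosets.
\end{Theorem}

The passage from symmetries to finite group actions by hyperbolic geometry is due to Flapan \cite{F} and Flapan--Naimi--Pommersheim--Tamvakis \cite{FNPT}; see also \cite{FY}. For one automorphism of $K_5$ or $K_{3,3}$, a version which preserves the Simon invariant follows from a theorem of Soma, see \cite[Theorem 4.1]{NT}. We follow this method in Section 4, keeping track of the Wu invariant and allowing low connectivity. Local knots were used to reduce symmetry groups in \cite{FMN}. Lemma \ref{gadget} is an analogue, compatible with reflections, of a construction in \cite{FL}. The use of the torus decomposition against alternating groups of link symmetries comes from Livingston \cite{L}.

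Section 2 recalls the Wu invariant. Section 3 treats orthogonal actions, and Section 4 decomposes a symmetric embedding into pieces. Section 5 contains the lemmas on $K_5$ and $K_{3,3}$. We prove Theorems \ref{general}, \ref{main} and \ref{links} in Section 6.

\section{Wu invariant}

Graphs may have loops and multiple edges, and we subdivide them when necessary. The group $L(G)$ is generated by symbols $[x,y]=[y,x]$ for oriented edges $x,y$. The symbol changes sign when $x$ is reversed and vanishes when $x$ and $y$ meet. In addition $\sum_y[x,y]=0$ for every vertex $v$ not on $x$, where $y$ runs over the edges starting at $v$. For a diagram of $f$, let $l(x,y)$ be the sum of the signs of the crossings between $f(x)$ and $f(y)$. Then
\[
w(f)=\sum l(x,y)[x,y],
\]
the sum being over unordered pairs of disjoint edges. A crossing change between $x$ and $y$ changes $w(f)$ by $\pm2[x,y]$. We use the following known facts.

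\begin{Theorem}\label{known}
{\rm (\cite{T95}, \cite{MT}, \cite{ST})} For embeddings $f,g$ of $G$ the following are equivalent.

\noindent{\rm (1)} $w(f)=w(g)$.

\noindent{\rm (2)} $f$ and $g$ are related by Delta moves and ambient isotopies.

\noindent{\rm (3)} $f$ and $g$ have the same linking number on every pair of disjoint cycles and the same Simon invariant on every subgraph homeomorphic to $K_5$ or $K_{3,3}$.
\end{Theorem}

The group $\Aut(G)\times\{\pm1\}$ acts on $L(G)$ by $(\sigma,\varepsilon)[x,y]=\varepsilon[\sigma x,\sigma y]$, and $\Sym(f)$ fixes $w(f)$.

If $G$ is $K_5$ or $K_{3,3}$, there is an isomorphism $L(G)\cong\Z$ which sends $[x,y]$ to $\pm1$ for disjoint $x,y$ and sends $w(f)$ to $\Si(f)$ \cite{T95}. So $\Aut(G)$ acts by a character $\chi$. Since $\Si(f)\ne0$, every symmetry has the form $(\sigma,\chi(\sigma))$, and such a pair acts trivially on $L(G)$. For these two graphs we also have the formula of Motohashi--Taniyama \cite{MT},
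\begin{equation}\label{alpha}
\frac{\Si(f)^2-1}{8}=\sum_{\gamma\ \text{Hamiltonian}}a_2(f(\gamma))-\sum_{\gamma\ \text{a $4$-cycle}}a_2(f(\gamma)),
\end{equation}
where $a_2$ is the second coefficient of the Conway polynomial.

\begin{Lemma}\label{satellite}
Let $f(G)$ lie in a solid torus $V\subset\Sp$. Let $j:V\to\Sp$ be an orientation-preserving embedding which preserves the preferred longitude. Then $w(j\circ f)=w(f)$.
\end{Lemma}

\begin{proof}
Arrange that $f(G)$ consists of parallel strands outside a box in $V$. Let $n_x$ be the signed number of strands belonging to the edge $x$. Draw $V$, or $j(V)$, along a diagram of its core with writhe zero, with the box away from the crossings. A crossing of the core with sign $\pm1$ contributes $\pm2n_xn_y$ to $l(x,y)$. These contributions cancel, so $l(x,y)$ depends only on the box.
\end{proof}

We use three operations on embeddings: one-point union at vertices, connected sum along edges, and contraction of an edge which is not a loop. Each is well defined on ambient isotopy classes and commutes with taking mirror images. A {\it scheme} for $G$ is a list of graphs $G_1,\dots,G_r$ with a prescription for building $G$ from them by these operations. It turns embeddings $g_i$ of $G_i$ into an embedding $f$ of $G$.

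\begin{Lemma}\label{scheme}
{\rm (1)} For a fixed scheme, $w(f)$ is an affine function of $(w(g_1),\dots,w(g_r))$.

\noindent{\rm (2)} Let a finite group $\widetilde H$, with a sign homomorphism to $\{\pm1\}$, act on the scheme and induce $H$ on $G$. For one $G_i$ in each orbit, let $H_i$ be the group induced by its stabilizer, and let $V_i\subset W(G_i,H_i)$ be a finite union of cosets. Choose $H_i$-symmetric embeddings $g_i$ with $w(g_i)\in V_i$ and transport them by $\widetilde H$, taking mirror images for elements of sign $-1$. Then the resulting values $w(f)$ form a finite union of cosets contained in $W(G,H)$.
\end{Lemma}

\begin{proof}
(1) The unions and sums can be made away from a given local move on $g_i$. A contraction replaces an edge by a bundle of parallel strands. So a Delta move on $g_i$ becomes a Delta move on bundles, which changes no $l(x,y)$. By Theorem \ref{known}, $w(f)$ is a function of the $w(g_i)$. In the same way, a crossing change on $g_i$ alters $w(f)$ by an amount which depends only on the two edges and the sign. Any two embeddings are related by crossing changes, so the function is affine.

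\noindent(2) The embedding $f$ is $H$-symmetric because the operations are well defined on isotopy classes and commute with mirror images. The values $w(f)$ form an affine image of $\prod V_i$.
\end{proof}

\section{Orthogonal actions and Wu invariants}

In this section $G$ is any simple graph, and $g$ is equivariant for a representation $\rho:H\to O(4)$ with $\det\rho(\sigma,\varepsilon)=\varepsilon$. Such a $\rho$ is faithful, and a point of $G$ has the same stabilizer as its image.

Cut every edge at its midpoint, and orient each half-edge towards the midpoint. For half-edges $x,y$, the symbol $[x,y]$ refers to the edges containing them, with these orientations. A half-edge is {\it free} if its stabilizer is trivial, and {\it singular} otherwise. Let $G_0$ be the union of the vertices, the midpoints and the singular half-edges.

The mirrors of the reflections in $\rho(H)$ cut $\Sp$ into open convex {\it chambers}. If there is no reflection, $\Sp$ is the only chamber. The interior of each free half-edge lies in one chamber. The {\it frame} of $g$ consists of $\rho$, the restriction $g|G_0$, and the assignment of chambers to free half-edges. Two frames are {\it equivalent} if an orientation-preserving homeomorphism of $\Sp$ carries one to the other.

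Put $T=\sum_{h\in H}h$, acting on $L(G)$. Let $\Lambda(g)$ be the subgroup generated by the following elements.

\smallskip
\noindent(i) $2T[x,y]$, where $x$ and $y$ are free half-edges in the same chamber.

\noindent(ii) $T[x,\tau x]+2T[x,y]$. Here $x$ is a free half-edge, and we choose a point $p$ of its chamber, not a vertex or a midpoint, whose stabilizer is a nontrivial cyclic group of rotations. The element $\tau$ is the half-turn in this stabilizer, and $y$ is the half-edge through $p$. The first term is omitted if there is no such $\tau$, and the second if there is no such $y$.

\smallskip
This subgroup depends only on the class of the frame.

\begin{Proposition}\label{coset}
{\rm (1)} The Wu invariants of the equivariant embeddings whose frames are equivalent to that of $g$ form the coset $w(g)+\Lambda(g)$.

\noindent{\rm (2)} For given $G$ and $H$ there are only finitely many classes of frames.
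\end{Proposition}

\begin{proof}
(1) Let $g'$ have the same frame as $g$. At an end of a free half-edge, the directions which point into its chamber and avoid the axes and the other edges form a connected set. So after an equivariant isotopy $g$ and $g'$ agree near all vertices and midpoints. Chambers are simply connected. Hence we can homotope one free half-edge $x$ from each orbit, inside its chamber, from its position under $g$ to its position under $g'$. Extend the homotopy equivariantly. In general position only two kinds of accident occur.

In the first kind, $x$ crosses a free half-edge $y$ at a point with trivial stabilizer. This gives an orbit of $|H|$ crossing changes, so $w$ changes by $\pm2T[x,y]$.

In the second kind, $x$ crosses an axis obliquely at a point $p$ as in (ii). Let $c$ generate the stabilizer of $p$, and let $k$ be its order. At $p$ the $k$ arcs $c^ix$ pass through one another, each pair once. By symmetry the pair $c^ix,c^{i+j}x$ contributes $2\delta_j[c^ix,c^{i+j}x]$, where $\delta_j=\delta_{k-j}=\pm1$. Summing over the orbit of $p$ gives
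\[
\sum_{j=1}^{k-1}\delta_j\,T[x,c^jx].
\]
Since $T[x,c^jx]=T[x,c^{k-j}x]$, this is congruent modulo elements of type (i) to $T[x,c^{k/2}x]$ if $k$ is even, and to $0$ if $k$ is odd. If $p$ lies on a half-edge $y$, the $k$ arcs also cross $y$, which adds $\pm2T[x,y]$ in total. Thus $w(g')-w(g)\in\Lambda(g)$.

Conversely, the points of a chamber which have trivial stabilizer and are not on the graph form a connected set. So each accident can be produced by an equivariant finger move of $x$, which keeps the frame. A half twist of the finger reverses the sign of $2T[x,y]$. The sign of $T[x,\tau x]$ does not matter modulo elements of type (i). Hence every generator can be both added and subtracted.

\noindent(2) There are finitely many $\rho$ up to conjugation in $SO(4)$, so fix $\rho$. It suffices to find, for each $g$, an invariant triangulation of $\Sp$ with a bounded number of simplices in which $g(G_0)$ is a subcomplex. Indeed, there are finitely many isomorphism classes of such triangulations together with the orientation, the action and the labelled frame.

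Suppose that there is no reflection. Fix an invariant triangulation in which all fixed point sets are subcomplexes. Singular half-edges lie on axes, hence in the $1$-skeleton. A bounded number of equivariant subdivisions now suffices.

Suppose that there are reflections. Let $C$ be a closed chamber and $H_C$ its stabilizer. Then $H_C$ fixes an interior point of $C$, and $C$ is the cone from this point over the $2$-sphere $\partial C$. Take the points of $\partial C$ whose stabilizers in $H$ have order greater than $2$, together with $g(G_0)\cap\partial C$. They form an $H_C$-invariant graph of bounded size. Working in the surface $\partial C/H_C$, extend it to an invariant triangulation of $\partial C$ of bounded size. Take the cone, and translate it to the other chambers. The axes which meet the interior of $C$ pass through the cone point, so they lie in the $1$-skeleton. We finish as before.
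\end{proof}

\section{Decompositions of symmetric embeddings}

Let $G$ be a connected graph all of whose vertices have degree at least $3$, and let $f$ be an $H$-symmetric embedding. Its exterior $X$ is irreducible. The surface $\partial X$ consists of annuli around the edges and planar surfaces $S_v\subset\partial B_v$, where $B_v$ is a ball around the vertex $v$. Put $S=\bigcup S_v$.

A {\it splitting sphere} is a $2$-sphere which meets $f(G)$ in just one vertex and has edges on both sides. Until Lemma \ref{mark} we assume that there is none. Then $S$ is incompressible. We use the characteristic decomposition together with Thurston's hyperbolization theorem, in the following form (compare \cite[Section 3]{FY}).

\begin{Theorem}\label{JSJ}
{\rm (\cite{JS}, \cite{J}, \cite{M})} There is a finite family ${\mathcal F}$ of disjoint incompressible tori and annuli in $X$, with $\partial{\mathcal F}\subset S$, such that every homeomorphism of $(X,S)$ is isotopic to one preserving ${\mathcal F}$. Each piece $M$ of $X$ cut along ${\mathcal F}$ which meets $S$ is of one of the following kinds.

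\noindent{\rm (a)} $M$ is hyperbolic of finite volume with totally geodesic boundary $M\cap S$, the rest of $\partial M$ corresponding to cusps.

\noindent{\rm (b)} $M$ is an $I$-bundle with horizontal boundary $M\cap S$.

\noindent{\rm (c)} $M$ is Seifert fibered and $M\cap S$ consists of annuli.
\end{Theorem}

We call $M$ a {\it main piece} if $M\cap S$ has negative Euler characteristic. In each $B_v$ replace $v$ by the tree dual to the curves of $\partial{\mathcal F}$, with one vertex for each region of $S_v$ of negative Euler characteristic. We obtain an embedding $\tilde f$ of a graph $\widetilde G$ with the same exterior, and $f$ arises from $\tilde f$ by contracting a forest. Every curve of $\partial{\mathcal F}$ is now a meridian of an edge.

Cap off the annuli in the frontiers of the main pieces with meridian disks. This gives disjoint spheres, each meeting $\tilde f(\widetilde G)$ in two points. They present $\tilde f$ as an iterated connected sum along edges. Each main piece $M$ gives a summand $f_M:G_M\to\Sp$. The vertices of $G_M$ are the components of $M\cap S$, and its edges are the annuli in the closure of $\partial M-S$. The other summands have no vertices of $\widetilde G$, so they are knots.

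Thus $f$ is built by a scheme. The graph $\widetilde G$ has the same first Betti number as $G$ and has no vertex of degree less than $3$. Each sphere uses an edge of some $G_M$. So the size of the scheme is bounded in terms of $G$.

The homeomorphisms which preserve $f(G)$, $X$, $S$ and ${\mathcal F}$ and induce elements of $H$ act on the scheme. Recording also their degrees, we obtain a finite group $\widetilde H$ which maps onto $H$. Let $H_M$ be the group of symmetries of $f_M$ induced by the stabilizer of $M$.

We shall use the fact that every finite group of piecewise linear homeomorphisms of $\Sp$ is conjugate to a subgroup of $O(4)$ \cite{La}, \cite{DL}.

\begin{Lemma}\label{piece}
Let $M$ be a main piece. If $M$ is an $I$-bundle then $L(G_M)=0$. If $M$ is hyperbolic then there is a rigidly $H_M$-symmetric embedding $g_M$ of $G_M$ with $w(g_M)=w(f_M)$.
\end{Lemma}

\begin{proof}
In the first case $G_M$ has one vertex, or two vertices joined by all the edges. So it has no disjoint edges.

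Let $M$ be hyperbolic. Each torus of $\partial M$ is incompressible and has the connected graph on one side. So it bounds the exterior of a nontrivial knot on the other side. Replace these knot exteriors, one at a time, by solid tori whose meridians are the preferred longitudes of the knots. The ambient manifold remains $\Sp$, and by Lemma \ref{satellite} we obtain an embedding $g_M$ with $w(g_M)=w(f_M)$. Now $M$ is the exterior of the union of $g_M(G_M)$ and a link $U$.

Our homeomorphisms of $M$ preserve the meridians of $U$, since these are null-homologous in the knot exteriors. By Mostow--Prasad rigidity, applied to the double, and Waldhausen's theorem, they are isotopic to isometries. These isometries form a finite group. Its action extends over the solid tori around $U$, over the tubes around the edges, and by coning over the balls around the vertices. The resulting action on $\Sp$ induces $H_M$.

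An element which induces the trivial symmetry preserves the orientation and fixes $g_M(G_M)$ pointwise. This graph is not contained in a circle, so the element is the identity by Smith theory. Thus $H_M$ itself acts on $\Sp$, and we conjugate the action into $O(4)$ by an orientation-preserving homeomorphism.
\end{proof}

\begin{Lemma}\label{rigid}
If $G$ is simple and $3$-connected, then for every $H$-symmetric embedding $f$ there is a rigidly $H$-symmetric embedding $g$ with $w(g)=w(f)$.
\end{Lemma}

\begin{proof}
There is no splitting sphere. Let $A$ be an annulus of ${\mathcal F}$ with boundary curves in $S_u$ and $S_v$.

If $u\ne v$, coning $\partial A$ to $u$ and $v$ gives a sphere which meets $f(G)$ only in these vertices. Since $G-\{u,v\}$ is connected, one side contains only the edge $uv$. That side meets $S$ in two annuli.

If $u=v$, then $\partial A$ cuts $\partial B_v$ into two disks and an annulus $A'$. Both disks meet $f(G)$, because $A$ is incompressible. The torus $A\cup A'$ separates the edges leaving through the disks from those leaving through $A'$. Since $G-v$ is connected, no edge leaves through $A'$. So one side of $A$ meets $S$ only in $A'$.

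In both cases one side of $A$ contains no main piece. Hence there is just one main piece $M$, and $G_M=\widetilde G$. The piece $M$ meets all the $S_v$, of which there are at least four, so it is hyperbolic. Take $g_M$ from Lemma \ref{piece} and contract the invariant forest, by replacing an invariant regular neighborhood of each tree with the cone on its boundary. This gives an embedding $g$ of $G$ and a finite group action which induces $H$. Lemma \ref{scheme} (1) shows $w(g)=w(f)$, because a knot has Wu invariant zero. We finish as in the last paragraph of the proof of Lemma \ref{piece}.
\end{proof}

The reverse construction will be used to destroy unwanted symmetries.

\begin{Lemma}\label{mark}
Let $g$ be an embedding of $K_5$ or $K_{3,3}$, and let $U$ be a trivial link in its complement such that the exterior $Y$ of $g(G)\cup U$ is irreducible. Replace a neighborhood of each component of $U$ by the exterior $E_i$ of a hyperbolic knot, exchanging meridians and longitudes. Assume that no $E_i$ is homeomorphic to a piece of the torus decomposition of $Y$. Then the resulting embedding $f$ in $\Sp$ has $\Si(f)=\Si(g)$. Every symmetry of $f$ is induced by a homeomorphism which permutes the $E_i$, and hence also by a homeomorphism of $(\Sp,g(G),U)$.
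\end{Lemma}

\begin{proof}
Since $U$ is trivial, the replacements are successive re-embeddings of solid tori as in Lemma \ref{satellite}. The tori $\partial E_i$ are incompressible in $Y$, because $Y$ is irreducible and is not a solid torus. Together with the characteristic tori of $Y$ they form the torus decomposition of the exterior of $f$. By its uniqueness and our assumption, a homeomorphism can be isotoped to permute the $E_i$. It preserves their longitudes, so its restriction to $Y$ extends over the neighborhood of $U$.
\end{proof}

\section{Subgroups of $\Aut(G)$ and Simon invariants}

In this section $G$ is $K_5$ or $K_{3,3}$. Each has a {\it standard embedding} with geodesic edges, which is rigidly $\Aut(G)$-symmetric. For $K_5$ the vertices $v_1,\dots,v_5$ are those of a regular simplex in ${\mathbb R}^4$. For $K_{3,3}$ they are $(\omega^j,0)$ and $(0,\omega^j)$ in ${\mathbb C}^2$, where $\omega=e^{2\pi i/3}$.

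By Theorem \ref{NT} the standard embedding has Simon invariant $\pm1$. The character $\chi$ is the determinant of the standard action. In particular, the only involutions with $\chi=-1$ are the transpositions. Passing to a mirror image, or conjugating $H$ in $\Aut(G)$ or $\rho$ in $O(4)$, changes the Simon invariant at most in sign. We do so freely.

\begin{Lemma}\label{list}
If $m(H)\ne0$, then $H$ is conjugate to a subgroup of a group with the same value of $m$ which is either in the table below, or the dihedral stabilizer of a Hamiltonian cycle (for which $m=2$).
\[
\begin{array}{c|c|c|c|c|c}
G&H&|H|&m(H)&x&\tau\\ \hline
K_5&\langle(1\,2\,3\,4)\rangle&4&2&12&(1\,3)(2\,4)\\
K_5&\langle(1\,2)(3\,4),(1\,3)(2\,4)\rangle&4&2&12&(1\,3)(2\,4)\\
K_5&\langle(1\,2\,3),(1\,2)(4\,5)\rangle&6&6&14&(1\,2)(4\,5)\\
K_5&{\mathfrak A}_4&12&6&12&(1\,3)(2\,4)\\
K_5&F=\langle(1\,2\,3\,4\,5),(2\,3\,5\,4)\rangle&20&10&23&(2\,5)(3\,4)\\
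K_{3,3}&\langle(1\,4\,2\,5)(3\,6)\rangle&4&2&14&\zeta\\
K_{3,3}&\langle(1\,2\,3),\zeta\rangle&6&6&14&\zeta\\
K_{3,3}&\langle N,\eta\rangle&18&18&15&\eta
\end{array}
\]
\end{Lemma}

\begin{proof}
For $K_5$ this is read off from the list of subgroups of the symmetric group of degree $5$. For $K_{3,3}$ we have $\Aut(G)=N\rtimes Q$, where $Q=\langle(1\,2),\eta\rangle$ is dihedral of order $8$ with center $\langle\zeta\rangle$. After conjugation $H=(H\cap N)\rtimes Q_0$ with $Q_0\subset Q$. As $H$ has no transposition, either $Q_0\subset\langle\zeta,\eta\rangle$ or $Q_0=\langle(1\,4\,2\,5)(3\,6)\rangle$. The latter group normalizes no subgroup of order $3$.

If $H\supset N$, then $\zeta\notin Q_0$, so $Q_0$ is conjugate into $\langle\eta\rangle$. If $H\cap N$ is generated by a $3$-cycle, then $Q_0\subset\langle\zeta\rangle$. In the remaining cases $H$ is conjugate to $\langle(1\,4\,2\,5)(3\,6)\rangle$ or into $\langle(1\,2\,3)(4\,5\,6),\zeta,\eta\rangle$. The last group is the stabilizer of the cycle $[1\,5\,3\,4\,2\,6]$.
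\end{proof}

\begin{Lemma}\label{Lambda}
Let $g$ be rigidly $H$-symmetric. If $H=N$ then $\Lambda(g)\subset18\Z$. If $H$ is in the table then $\Lambda(g)=|H|\Z$.
\end{Lemma}

\begin{proof}
Since $H$ acts trivially on $L(G)=\Z$, the operator $T$ is multiplication by $|H|$. So $\Lambda(g)\subset|H|\Z$, and $\Lambda(g)\subset2|H|\Z$ if $|H|$ is odd.

For a group in the table there is no reflection, so there is one chamber. The halves of the listed edge $x$ are free, and $x$ is disjoint from $\tau x$. The involution $\tau$ fixes a point of $G$, so it acts as a half-turn. It fixes no cycle of $G$ pointwise, so its axis is not contained in $g(G)$. Hence $T[x,\tau x]=\pm|H|$ is a generator of type (ii).
\end{proof}

\begin{Lemma}\label{two}
Let $H$ be ${\mathfrak A}_4$ or $F$, with the standard action. There are equivariant embeddings $g_+$ and $g_-$ of $K_5$ such that the frame of $g_+$ is equivalent to the standard one and $\Si(g_-)-\Si(g_+)=\pm m(H)$. For $H=F$, the frame of every equivariant embedding is equivalent to that of $g_+$ or $g_-$.
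\end{Lemma}

\begin{proof}
Let $H=F$, $a=(2\,3\,5\,4)$ and $\tau=a^2$. The fixed points of $a$ are $\pm v_1$. The antipodal map preserves orientation and commutes with the action, so we may assume that the vertices of any equivariant embedding are the $v_i$. All half-edges are free, and the midpoints form one orbit. The midpoint of the edge $25$ lies on the axis of $\tau$. The points $\pm v_1$ cut this axis into two open arcs, whose points have stabilizer $\langle\tau\rangle$. The class of the frame is determined by the arc which contains this midpoint.

Take coordinates near $-v_1$ in which $a(t_1,t_2,t_3)=(-t_1,-t_3,t_2)$. For a small constant $s\neq0$, let the edges $25$ and $34$ run there along the lines $(s,t,0)$ and $(-s,0,t)$. Translate these segments by $F$, and join them to the vertices equivariantly by arcs in general position. The two signs of $s$ give the two frames, and we let $g_+$ have the standard one. As $s$ passes through $0$, the disjoint edges $25$ and $34$ cross once. The orbit of $-v_1$ has five points, so $\Si$ changes by $\pm10$.

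For $H={\mathfrak A}_4$, keep the vertices and the edges at $v_5$ standard. Near $-v_5$ the group acts as the rotation group of a tetrahedron, with $(1\,2)(3\,4)$ turning about the first coordinate axis. Let the edge $12$ run along $(s,t,2t)$. The six translates of this line are $(\pm s,t,\pm2t)$, with equal signs, and their cyclic permutations. They are disjoint for $s\ne0$. Complete them as before. One sign of $s$ gives a frame equivalent to the standard one. As $s$ passes through $0$, each of the three pairs of disjoint edges crosses once. These pairs are permuted by $(1\,2\,3)$, so the three changes are equal and $\Si$ changes by $\pm6$.
\end{proof}

The next two lemmas control the full symmetry group.

\begin{Lemma}\label{local}
For every $H$-symmetric embedding $g$ there is an embedding $f$ with $\Si(f)=\Si(g)$ and $H\subset\Sym(f)\subset\Sym(g)$ which has the following property. If $\Sym(f)\ne H$, then $G=K_{3,3}$, $\Sym(f)\supset N'$, and $H$ is conjugate to $N$, $\langle N,\eta\rangle$ or $\langle N,(2\,3)\rangle$.
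\end{Lemma}

\begin{proof}
Let $\Omega$ be the set of pairs $(x,\varepsilon)$ of an oriented edge and a sign, with the action $\sigma(x,\varepsilon)=(\sigma x,\chi(\sigma)\varepsilon)$. There are infinitely many hyperbolic knots which are neither invertible nor amphicheiral in either sense. Examples are the pretzel knots with three distinct odd parameters greater than $1$, which are non-invertible \cite{Tr} and have nonzero signature.

For each $H$-orbit $O\subset\Omega$ choose such an oriented knot $J_O$, with pairwise non-homeomorphic exteriors. For each $(x,\varepsilon)\in O$, tie along $x$ the knot $J_O$ if $\varepsilon=1$ and its mirror image if $\varepsilon=-1$. Local knots on an edge slide past one another, so the resulting embedding $f$ is $H$-symmetric.

This is the operation of Lemma \ref{mark} with $U$ a union of meridians, and we choose the knots so that the lemma applies. Then $\Si(f)=\Si(g)$ and $\Sym(f)\subset\Sym(g)$. Let $\sigma\in\Sym(f)$. It is induced by a homeomorphism which takes the knot exterior of $(x,\varepsilon)\in O$ to that of some $(x',\varepsilon')\in O$. Since $J_O$ has no symmetry of the above kinds, $\varepsilon'=\chi(\sigma)\varepsilon$ and the oriented meridians of the knots correspond. Meridians of distinct oriented edges are not homologous in $\Sp-f(G)$, so $x'=\sigma x$. Thus $H'=\Sym(f)$ and $H$ have the same orbits in $\Omega$.

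The stabilizer $C_x$ of $(x,\varepsilon)$ in $\Aut(G)$ is generated by a $3$-cycle for $K_5$, and by a conjugate of $\zeta$ for $K_{3,3}$. For every $x$ we have $[H':H]=[H'\cap C_x:H\cap C_x]$. Suppose that $H'\ne H$. Then $C_x\subset H'$ and $C_x\cap H=1$ for all $x$. For $K_5$ this says that $H'\supset{\mathfrak A}_5$ has a subgroup of index $3$, which is impossible. For $K_{3,3}$ it says that $H'\supset N'$ and $[H':H]=2$. So $H\supset N$, and $H/N$ is a subgroup of $Q$ which does not contain $\zeta$. Such a subgroup has order at most $2$, which gives the three groups listed.
\end{proof}

\begin{Lemma}\label{gadget}
Let $H$ be $N$, $\langle N,\eta\rangle$ or $\langle N,(2\,3)\rangle$. There is an $H$-symmetric embedding $f$ of $K_{3,3}$ with $\Si(f)=\pm1$ and $(2\,3)(4\,5)\notin\Sym(f)$.
\end{Lemma}

\begin{proof}
Let $g$ be the standard embedding. Near the vertex $1$, the edges $e_0=16$, $e_1=14$ and $e_2=15$ are three rays in the mirror of $(2\,3)$. We regard this mirror as a horizontal plane, which $(4\,5\,6)$ rotates. Indices are taken modulo $3$.

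In a small box in this plane, choose coordinates in which $e_0$ is the second axis, and draw the disjoint hooks
\[
(-3,0)\to(2,0)\to(2,2)\to(-1,2),\qquad (3,3)\to(-2,3)\to(-2,1)\to(1,1).
\]
Rotate them to $e_1$ and $e_2$. In the sector opposite to $e_j$ two hooks start. Join their starting points within the sector, equivariantly, to obtain an arc $\beta_j$. The three arcs are disjoint. The edge $e_j$ meets $\beta_{j+1}$ and $\beta_{j+2}$ alternately, each twice and with opposite signs.

The boundaries of the thin vertical disks $\beta_j\times[-\delta,\delta]$ form a trivial link which is invariant under $(2\,3)$ and $(4\,5\,6)$. So it is invariant under the stabilizer of the vertex $1$ in $H$. Let $U$ be the union of its translates by $H$. This is again a trivial link.

The group $\pi=\pi_1(\Sp-U)$ is free, and the word of a loop is read from its intersections with the disks. Each edge reads a commutator at each end where there are disks. So an oriented cycle $\gamma$ of $G$ has a class $\mu(\gamma)$ in $[\pi,\pi]/[\pi,[\pi,\pi]]=\bigwedge^2H_1(\Sp-U)$, namely
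\[
\mu(\gamma)=\sum_v\pm\sum_{j=0}^2\gamma(e^v_j)\,\xi^v_{j+1}\wedge\xi^v_{j+2}.
\]
Here $v$ runs over the orbit of the vertex $1$, the $\xi^v_j$ are the meridians of the three components at $v$, and $\gamma(e^v_j)$ is the multiplicity in $\gamma$ of the $j$th edge leaving $v$. Every meridian occurs in $\mu$. Hence no sphere separates a sublink of $U$ from $g(G)$, and the exterior of $g(G)\cup U$ is irreducible.

Suppose that a homeomorphism $\varphi$ of $(\Sp,g(G),U)$ induces $\sigma=(2\,3)(4\,5)$. Then $\varphi_*$ permutes the meridians up to sign, and $\varphi_*\mu(\gamma)=\mu(\sigma\gamma)$. The functions $\gamma\mapsto\gamma(e)$ for distinct edges $e$ are nonzero and distinct up to sign. So $\varphi$ permutes the triples of components, and it preserves the triple at the vertex $1$. Since $\sigma$ fixes $e_0$ and exchanges $e_1$ and $e_2$, the map $\varphi_*$ fixes $\xi_1^1\wedge\xi_2^1$ and exchanges $\xi_2^1\wedge\xi_0^1$ and $\xi_0^1\wedge\xi_1^1$. It therefore has determinant $-1$ on their span. But the exterior square of a $3\times3$ matrix $B$ has determinant $(\det B)^2$. This is a contradiction.

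Now apply Lemma \ref{mark}, using for all components one hyperbolic knot which is invertible and amphicheiral. There are infinitely many such $2$-bridge knots, so the assumption of the lemma can be met. All sign changes of the meridian and longitude extend over the exterior of this knot. Hence the resulting embedding is $H$-symmetric, and by Lemma \ref{mark} it does not have the symmetry $\sigma$.
\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{general}]
(2) This follows from Lemma \ref{rigid} and Proposition \ref{coset}.

\noindent(1) We suppress vertices of degree $2$ and use induction on the number of edges. With at most one edge, $L(G)=0$. Otherwise, we show that for each $H$-symmetric $f$ the value $w(f)$ lies in one of the sets of Lemma \ref{scheme} (2), taken from a finite list. This suffices, since each of those sets is a finite union of cosets contained in $W(G,H)$.

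Suppose that $f$ has a splitting sphere. Call two edges equivalent if no splitting sphere separates them. A cycle lies on one side of each splitting sphere, and a simple path changes sides at most once. So the classes span connected proper subgraphs $G_i$, and $G$ is built from them by one-point unions. The group $H$ acts on this scheme, and there are finitely many such schemes.

Disjoint cycles in different $G_i$ have linking number zero. A subgraph homeomorphic to $K_5$ or $K_{3,3}$ lies in one $G_i$. By Theorem \ref{known}, $f$ has the same Wu invariant as the one-point union of the restrictions $f|G_i$. We take $V_i=W(G_i,H_i)$, which is a finite union of cosets by induction.

Suppose that $f$ has no splitting sphere. Then $G$ has no vertex of degree $1$, and we use the scheme and the group $\widetilde H$ of Section 4. There are finitely many possibilities for them. For a hyperbolic main piece $M$, let $V_M$ be the set of Wu invariants of the rigidly $H_M$-symmetric embeddings of $G_M$. It is a finite union of cosets by Proposition \ref{coset}, and it contains $w(f_M)$ by Lemma \ref{piece}. For every other summand the group $L$ is zero, and we take the set $\{0\}$. By Lemma \ref{scheme} (1), the resulting set contains $w(f)$.
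\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (3) and (4) each imply (2).

\noindent(1)$\Rightarrow$(3). If $m(H)=0$, use the standard embedding and its mirror image. Otherwise we may assume that $H$ is one of the groups of Lemma \ref{list}.

If $H$ is in the table, then the standard embedding, Proposition \ref{coset} and Lemma \ref{Lambda} give all $n\equiv\pm1\pmod{|H|}$. For $|H|=4,6,18$ these are all the required values. For ${\mathfrak A}_4$ and $F$ we have $|H|=2m(H)$, and the embedding $g_-$ of Lemma \ref{two} gives the remaining classes $\pm(1+m(H))$ modulo $|H|$.

For the dihedral groups we use embeddings in a M\"obius band, as in \cite{NT}. Consider the band
\[
\{(e^{2i\theta}\cos t,\ e^{in\theta}\sin t)\mid |t|\le\pi/4\}\subset\Sp ,
\]
in which $(t,\theta)$ and $(-t,\theta+\pi)$ give the same point. Its core is unknotted and its boundary is the $(2,n)$-torus knot. Let $k=5$ for $K_5$ and $k=6$ for $K_{3,3}$. Put vertices at $(t,\theta)=(\pi/4,2\pi j/k)$, so that the boundary is a Hamiltonian cycle. For $K_5$ add the straight segments from $(\pi/4,2\pi j/5)$ to $(-\pi/4,(2j+1)\pi/5)$. For $K_{3,3}$ add the three segments of constant $\theta$ through the vertices. The maps $\theta\mapsto\theta+2\pi/k$ and $\theta\mapsto-\theta$ are induced by elements of $SO(4)$, and they give the dihedral symmetry.

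A boundary edge winds $2/k$ times around the band, and the other edges wind less. So the boundary is the only cycle which winds twice. Every other cycle bounds a disk in the band or is isotopic to the core, and is unknotted. Thus the right side of (\ref{alpha}) is $(n^2-1)/8$, and the Simon invariant is $\pm n$.

\noindent(2)$\Rightarrow$(1). If $H$ contains a transposition, or if $m(H)=6$, this follows from Theorem \ref{NT}. If $m(H)=2$ there is nothing to prove. It remains to treat $H=F$, ${\mathfrak A}_5$, $N$ and $N'$. By Lemma \ref{rigid} we may assume that $f$ is equivariant for some $\rho$.

Let $H=F$. This group has four irreducible characters of degree $1$, all trivial on $(1\,2\,3\,4\,5)$, and one of degree $4$. So the faithful representation $\rho$ is standard. By Lemmas \ref{Lambda} and \ref{two} and Proposition \ref{coset}, $n$ is congruent modulo $20$ to $\pm1$ or $\pm11$.

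Let $H={\mathfrak A}_5$. Then $\rho$ is either standard or the sum of a trivial and a $3$-dimensional irreducible representation. In the second case every point fixed by ${\mathfrak A}_4$ is fixed by ${\mathfrak A}_5$, so there is no place for the vertices. In the first case the stabilizer of the vertex $i$ fixes only $\pm v_i$, and we may assume that the vertices are the $v_i$. The edge $12$ is fixed by $(3\,4\,5)$, so it is an arc of the great circle through $v_1$ and $v_2$. The longer arc contains $-v_1$, whose stabilizer has order $12$. An interior point of an edge has a stabilizer of order at most $6$. So all edges are the shorter arcs, the embedding is standard, and $n=\pm1$.

Let $H=N$. The elements $(4\,5\,6)$ and $(1\,2\,3)$ have order $3$ and fix vertices, so they act as rotations about great circles. They commute and generate a noncyclic group, so these circles lie in orthogonal complementary planes. Thus $\rho$ is standard. The first circle contains the vertices $1,2,3$ and the second contains $4,5,6$. After rotating the two planes, all vertices are in standard position. The midpoints form one free orbit and all half-edges are free. So the frame is equivalent to the standard one, and $n\equiv\pm1\pmod{18}$ by Lemma \ref{Lambda} and Proposition \ref{coset}.

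Let $H=N'$. Normalize the action of $N$ and the vertices as above. Then $\zeta$ acts on each of the two circles as a reflection, so it too is standard. The edge $36$ is fixed by $\zeta$, so it is an arc of the great circle through its ends. The longer arc contains the antipode of the vertex $3$. This point is fixed by $(4\,5\,6)$, which fixes no interior point of an edge. So the embedding is standard and $n=\pm1$.

\noindent(2)$\Rightarrow$(4). Apply Lemma \ref{local} to an $H$-symmetric embedding $g$ with $\Si(g)=n$. If the result $f$ has $\Sym(f)\ne H$, then $\Sym(f)\supset N'$. So $n=\pm1$ by the implication just proved, and we may assume that $H$ is one of the groups of Lemma \ref{gadget}. In that case we start again, taking for $g$ the embedding of Lemma \ref{gadget} or its mirror image. The new $\Sym(f)$ does not contain $(2\,3)(4\,5)\in N'$. Hence it equals $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{links}]
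Denote the oriented circles by $J_i$ and $J'_i$ for $1\le i\le6$. Let $H={\mathfrak A}_6$ permute the indices, preserving the orientations of the circles and of $\Sp$. The Wu invariant of a link is twice the list of its linking numbers. So for an $H$-symmetric link it amounts to the four integers
\[
a=\lk(J_1,J_2),\quad b=\lk(J'_1,J'_2),\quad c=\lk(J_1,J'_1),\quad d=\lk(J_1,J'_2).
\]
Let $W\subset\Z^4$ be the set of these quadruples.

Take six parallel copies of an unknot with framing $t$. They can be permuted arbitrarily, preserving orientations and framings. Replace each by the same $2$-component pattern with winding numbers $p$ and $q$. By adding clasps to the pattern we can give $c$ any value. Hence $W$ contains $(p^2t,q^2t,c,pqt)$ for all integers $p,q,t,c$. These points are Zariski dense in the irreducible quadric $ab=d^2$.

We claim that every point of $W$ satisfies
\begin{equation}\label{poly}
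ac\,(c^2-d^2)(ab-d^2)=0 .
\end{equation}
If $W$ were a finite union of cosets, its Zariski closure would be a finite union of affine subspaces, all proper by (\ref{poly}). One of them would contain the quadric, which is absurd. So the claim proves the theorem.

Assume that $ac\ne0$. Then the link is nonsplit. Each side of a torus in $\Sp$ has first homology $\Z$, so the matrix of linking numbers between the two sides has rank at most one. Consequently, a torus separating $J_1\cup J_2$ from $J'_1\cup J'_2$ gives $c^2=d^2$. A torus separating $J_1\cup J'_1$ from $J_2\cup J'_2$ gives $ab=d^2$.

Take the tree dual to the torus decomposition of the exterior, and attach a leaf for each component of the link. Consider the subtree spanned by these twelve leaves. Its center is preserved by all symmetries, and it divides the components into at least two blocks. Each block is cut off by a torus, and the partition is $H$-invariant. Since ${\mathfrak A}_6$ is primitive, the $J_i$ lie either in one block or in six different blocks. The same holds for the $J'_i$.

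If one of the two families lies in a single block, this block is invariant and contains no member of the other family. Then $c^2=d^2$. Otherwise, if some block has two members, then the blocks are the pairs $J_i\cup J'_i$, because the stabilizer of $i$ moves every other index. Then $ab=d^2$.

In the remaining case the center is a piece $M$ with a different boundary torus for each component. If $M$ is Seifert fibered, a vertical torus encloses just the boundary tori of $J_1$ and $J'_1$, and again $ab=d^2$. If $M$ is hyperbolic, then $H$ is induced by a finite group of isometries. The stabilizer of the cusp of $J_1$ acts faithfully on a flat torus, so it is solvable. But it maps onto ${\mathfrak A}_5$, a contradiction. This proves (\ref{poly}).
\end{proof}

\begin{Remark}
{\rm (1) For a connected graph which is not $3$-connected, Theorem \ref{general} gives the form of $W(G,H)$, but no formula as direct as that in part (2). For disconnected graphs we do not have a description of $W(G,H)$.

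\noindent(2) Our proofs rely on the geometrization of $3$-manifolds and of finite group actions. They do not solve the problem, posed in \cite{NT}, of showing by elementary means that a transposition forces $\Si(f)=\pm1$. The same problem now arises for ${\mathfrak A}_5$ and $N'$.}
\end{Remark}

\end{document}
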